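\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A singly exponential fewnomial bound for real tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the real tropicalization of a set defined by signomial equations and inequalities of size $N$ is a union of faces of an arrangement of $N^{O(N)}$ hyperplanes. Here $N$ counts variables, signomials and monomials. The bound does not involve the exponents and needs no genericity assumption. With $N$ counting all terms, one arrangement of this size serves for every choice of real coefficients. It follows that the Fundamental Theorem of real tropical geometry is witnessed by signomials with $2^{O(N^2\log N)}$ terms in total. A single inequality of degree eight shows that $2^{cN}$ hyperplanes and $2^{cN^2}$ terms can be necessary, so both exponents are optimal up to a factor $\log N$. The bound on the number of hyperplanes also holds for projections and over the real Puiseux series.
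\end{abstract}

\maketitle

\section{Introduction}

The behavior of a set $S\subseteq\R^n_{>0}$ near the boundary of the orthant is recorded by its \emph{real tropicalization}
\[
\Trop(S)=\lim_{t\to\infty}\Log_t(S).
\]
If $S$ is defined by sign conditions on \emph{signomials}, that is, polynomials with real exponents, then $\Trop(S)$ is a finite union of closed polyhedral cones by a theorem of Alessandrini \cite{Alessandrini}. The sets arising in applications usually have few monomials, and one would like to describe these cones in terms of the monomials alone.

Telek \cite{Telek} did this for one inequality with generic coefficients: the real tropicalization of $\{f<0\}$ is then a union of normal cones of the Newton polytope of $f$. The last example in \cite{Telek} shows that this fails for special coefficients. There the leading terms of $f$ cancel, and the cancellation creates a ray that is not in the normal fan. Cancellations can be nested, and the question is how many new cones they can create.

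For arbitrary coefficients one has the Fundamental Theorem of Jell, Scheiderer and Yu \cite[Theorem 6.9]{JSY}, extended to the o-minimal setting by Baldi and Telek \cite{BaldiTelek}. Let $\mathcal{N}_f^-$ be the union of the outer normal cones of those faces of the Newton polytope of $f$ that contain an exponent vector with negative coefficient. The theorem provides finitely many $f_1,\dots,f_p$, nonpositive on $S$, with
\begin{equation}\label{Eq_Basis}
\Trop(S)=\mathcal{N}_{f_1}^-\cap\dots\cap\mathcal{N}_{f_p}^-.
\end{equation}
We call such a collection a \emph{real tropical basis} of $S$. The problem of finding one is raised in \cite{Telek}, and a first step is to know how large it has to be.

In this paper we answer both questions about size, up to a logarithmic factor in the exponent. Let $N$ be the number of variables, plus the number of signomials, plus the number of distinct monomials in a description of $S$. Our main result, Theorem \ref{Thm_Main}, states that the distance function to $\Trop(S)$ has at most
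\[
(10N)^{8N}
\]
affine pieces, and that $\Trop(S)$ is a union of faces of the arrangement they define. The theorem allows projections, families, and coefficients in the real Puiseux series.

It has two consequences for real coefficients. First, given supports with $T$ terms in total, there is one arrangement of $(n+T)^{O(n+T)}$ hyperplanes that works for \emph{all} coefficients (Corollary \ref{Cor_Universal}). It takes over the role that the normal fan plays in the generic case. Second, $S$ has a real tropical basis with $2^{O(nN\log N)}$ terms (Corollary \ref{Cor_Basis}).

In the other direction, Theorem \ref{Thm_Lower} gives a polynomial $f$ of degree eight with $O(m)$ terms such that $\Trop(\{f<0\})$ needs $2^m$ hyperplanes, every fan supported on it has at least $2^{m(m-1)/2}$ cones, and every real tropical basis has at least $2^{m(m-1)/2}$ terms. In particular, no algorithm can write down a real tropical basis in time $N^{O(N)}$.

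Known bounds on the size of tropical varieties and their bases, such as those in \cite{JoswigSchroeter}, depend on the degree. Bounds in terms of the number of monomials are available for tropical prevarieties \cite{GrigorievVorobjov}, where cancellations play no role, and for roots over $p$-adic fields \cite{Rojas}. Over the reals, the usual source of degree-free bounds is Khovanskii's theorem \cite{Khovanskii}. This theorem and its refinements \cite{BihanSottile,WangWang} contain a factor that is exponential in the \emph{square} of the number of monomials, and we do not use them. Our results do not improve these bounds on the number of positive solutions.

The main tool is Theorem \ref{Thm_Leading}, which bounds the number of leading exponents of series solutions of a sparse system. We borrow from Khovanskii the idea of replacing monomials by differential equations of low degree. Differentiating repeatedly along a vector field and then applying B\'ezout's theorem is familiar from the multiplicity estimates of Nesterenko \cite{Nesterenko} and Gabrielov \cite{Gabrielov}. The additional step is to deform a solution, without changing its leading exponent, until a few of its derivatives become generic. Theorem \ref{Thm_Leading} also shows that a polynomial computed by $m$ sums and products of unbounded fan-in and degree has a Newton polytope with at most $(n+m)^{O(n+m)}$ vertices (Corollary \ref{Cor_Circuit}). A polynomial bound fails already for sums of products of sparse polynomials \cite{Frijio}.

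\subsection*{Notation}
We write $v\ast w$ for the coordinate-wise product and $t^w=(t^{w_1},\dots,t^{w_n})$. Logarithms and valuations of vectors are taken coordinate-wise. For a field $k$, we denote by $k((s^\R))$ the field of Hahn series with real exponents, and by $\val$ the least exponent of a series. The residue of an element $f$ of a valuation ring is $\res(f)$.

\section{Leading exponents of sparse systems}\label{Sec_Leading}

Let $\Omega=\C((s^\R))$, with valuation ring $O$. This field is algebraically closed and spherically complete. Let $\C(t^\R)$ be the fraction field of the group algebra with basis $t^\gamma$, $\gamma\in\R$, and put
\[
\mathbb{K}=\C(t^\R)((s^\R)).
\]
The derivation $D=t\,\partial_t$ acts on the coefficients of a series in $\mathbb{K}$. Thus $Dt^\gamma=\gamma t^\gamma$, and $D$ vanishes on $\Omega$.

Fix $M,d\geq1$ and $0\leq r\leq M$. We consider polynomials $P_1,\dots,P_{M-r}\in\Omega[t^\R][X_1,\dots,X_M]$ of degree at most $d$ in $X$, a matrix $B\in\R^{r\times M}$ and a vector $\beta\in\R^r$. Let $J(X)$ be the determinant of the square matrix formed by the rows $(X_j\,\partial P_i/\partial X_j)_j$ and the rows of $B$. A vector $w\in\R^M$ is a \emph{leading exponent} of $(P,B,\beta)$ if there is a point
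\[
z=a^\circ\ast t^w\ast(1+\varepsilon^\circ),\qquad a^\circ\in(\Omega^*)^M,\quad \varepsilon^\circ\in\mathbb{K}^M,\quad\val(\varepsilon^\circ)>0,
\]
called a \emph{witness}, such that
\begin{equation}\label{Eq_Witness}
P(z)=0,\qquad Bw=\beta,\qquad B\log(1+\varepsilon^\circ)=0,\qquad J(z)\neq0.
\end{equation}
In the applications, the $X_j$ stand for monomials and the rows of $B$ for multiplicative relations among them.

\begin{thm}\label{Thm_Leading}
There are at most $(40M^4d)^M$ leading exponents.
\end{thm}

We prepare the proof with four lemmas. It is enough to bound the size of a finite set $W$ of leading exponents. Fix a witness for each of them, and choose $\rho,R>0$ such that all these witnesses satisfy
\[
\val(\varepsilon^\circ_j)\geq2\rho,\qquad |\val(z_j)|\leq R,\qquad \val(J(z))\leq R.
\]
Let $\Gamma\subseteq\R$ be the finitely generated group spanned by the coordinates of the vectors in $W$ and the exponents of $t$ in $P$. Put $K=\Omega(t^\Gamma)$, with the Gauss valuation. The variety
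\[
V=\{P=0,\ J\cdot X_1\cdots X_M\neq0\}
\]
is smooth of pure dimension $r$ over $K$. Define rational functions $h_1,\dots,h_M$ by the linear system
\begin{equation}\label{Eq_h}
\sum_j X_j\frac{\partial P_i}{\partial X_j}\,h_j=-t\,\partial_tP_i\quad(1\leq i\leq M-r),\qquad Bh=\beta,
\end{equation}
and set
\[
\xi=t\,\partial_t+\sum_jh_jX_j\frac{\partial}{\partial X_j},\qquad
\cG=\big\{s^RX_j,\ s^R/X_j,\ s^R/J,\ s^{-2\rho}\,\xi h_j\ \mid\ 1\leq j\leq M\big\}.
\]
The polynomials $J$ and $Jh_j$ have degree at most $Md$. Applying $\xi$ to a fraction with denominator $J^i$ or $X_jJ^i$ raises $i$ by two and the degree of the numerator by at most $2Md$. Therefore,
\begin{equation}\label{Eq_Degree}
\text{for $g\in\cG$ and $i\leq r$, the function $\xi^ig$ is a quotient of polynomials of degree}\leq5M^2d,
\end{equation}
and the denominator has no zero on $V$. Note that $\cG$ is the same for all $w\in W$.

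\medskip

We now fix $w\in W$ with witness $z$, and deform $z$ in an algebraic family. Let $q$ be a large integer and let $\log_{\leq q}(1+\varepsilon)$ be the Taylor polynomial of $\log(1+\varepsilon)$ of degree $q$. The letter $C$ denotes real constants that do not depend on $q$. Adjoin indeterminates $\alpha_1,\dots,\alpha_M$ with $D\alpha_j=0$ to the coefficient field of $\mathbb{K}$, and put $a_j=a_j^\circ(1+s^{q\rho}\alpha_j)$. Consider the square polynomial system
\begin{equation}\label{Eq_Family}
P(x)=0,\qquad B\log_{\leq q}(1+\varepsilon)=0,\qquad\text{where } x=a\ast t^w\ast(1+\varepsilon),
\end{equation}
in the unknown $\varepsilon$. Its coefficients have valuation at least $-C$. At $\varepsilon^\circ$, its left-hand sides have valuation at least $q\rho-C$, and for large $q$ its Jacobian has valuation $\val(J(z))$. By Hensel's lemma, it has a nonsingular solution $\varepsilon$ with $\val(\varepsilon-\varepsilon^\circ)\geq q\rho-C$. Put
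\[
E=\Omega(a),\qquad L=E(t^\Gamma)(\varepsilon).
\]
Then $E$ is a rational function field in $M$ variables on which $D$ vanishes. The field $L$ is finite over $E(t^\Gamma)$, and hence it is stable under $D$.

Let $\Phi\subseteq L$ consist of the elements $s^Ra_j$, $s^{-\rho}\varepsilon_j$, and $g(x)$ for $g\in\cG$. We call a valuation $\nu$ of $L$, of arbitrary rank, \emph{good} if it extends the valuation of $\Omega$ and satisfies:
\begin{itemize}
\item[(G1)] $\nu(\sum_\gamma e_\gamma t^\gamma)=\min_\gamma\nu(e_\gamma)$ for all finite sums with $e_\gamma\in E$ and $\gamma\in\Gamma$;
\item[(G2)] $\nu(f)\geq0$ for all $f\in\Phi$.
\end{itemize}
We abbreviate $\eta_j=Dx_j/x_j=w_j+D\varepsilon_j/(1+\varepsilon_j)$.

\begin{lemma}\label{Lemma_Good}
For $q$ large enough, the following holds.
\begin{itemize}
\item[(i)] The restriction of $\val$ to $L$ is good.
\item[(ii)] The valuation ring and the maximal ideal of a good valuation are stable under $D$.
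\item[(iii)] If $\nu$ is good, $g\in\cG\cup\{h_1,\dots,h_M\}$ and $i\leq r+1$, then
\[
\nu\big(\eta_j-h_j(x)\big)>2\rho,\qquad \nu\big(D^i(g(x))-(\xi^ig)(x)\big)>2\rho.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The residue field of $E$ is $\C(\alpha)$, so (G1) holds. Differentiating \eqref{Eq_Witness} shows that $(Dz_j/z_j)_j$ solves \eqref{Eq_h} at $z$. Thus
\[
(\xi h_j)(z)=D(h_j(z))=D\big(D\varepsilon_j^\circ/(1+\varepsilon_j^\circ)\big)
\]
has valuation at least $2\rho$. So $\val(g(z))\geq0$ for all $g\in\cG$. Since $(a,\varepsilon)$ tends to $(a^\circ,\varepsilon^\circ)$ as $q\to\infty$, condition (G2) follows.

(ii) By (G1), we have $\nu(Df)\geq\nu(f)$ for $f\in E[t^\Gamma]$, and therefore for $f\in E(t^\Gamma)$. In residue characteristic zero, a derivation that preserves the maximal ideal does so in every algebraic extension of valued fields, and it also preserves the valuation ring \cite[Proposition 6.2.1 and Lemma 4.4.2]{ADH}.

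(iii) Differentiating \eqref{Eq_Family}, we see that $\eta$ satisfies the first $M-r$ equations of \eqref{Eq_h} at $x$, together with
\[
\sum_jB_{ij}\big(1-(-\varepsilon_j)^q\big)(\eta_j-w_j)=0\qquad(1\leq i\leq r).
\]
This linear system differs from \eqref{Eq_h} by terms of valuation at least $q\rho$. By (G2), its entries have valuation at least $-C$, and $\nu(J(x))\leq R$. Cramer's rule gives $\nu(\eta_j-h_j(x))\geq q\rho-C$, with $C$ independent of $\nu$. For each fixed regular function $g$ on $V$, the difference
\[
D(g(x))-(\xi g)(x)=\sum_j\big(\eta_j-h_j(x)\big)\,x_j\frac{\partial g}{\partial X_j}(x)
\]
then also has valuation at least $q\rho-C$. By (ii), applying $D$ preserves this bound. The claim follows by induction on $i$.
\end{proof}

From now on $q$ is fixed. The next two lemmas produce a good valuation at which many bounded functions have independent residues.

\begin{lemma}\label{Lemma_Shilov}
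There are real-valued valuations $\nu_1,\dots,\nu_p$ of $E$, with $p\geq1$, that have the following properties. Each $\nu_i$ extends to a good valuation, and its residue field has transcendence degree $M$ over $\C$. Every good valuation is nonnegative on the ring
\[
\cA=\{Q\in\Omega[a]\mid\nu_i(Q)\geq0\text{ for }i=1,\dots,p\}.
\]
\end{lemma}

\begin{proof}
Take indeterminates $\sigma=(\sigma_f)_{f\in\Phi}$. Let $\sum_jF_jY^j$ be the minimal polynomial of $\sum_f\sigma_ff$ over $E(t^\Gamma,\sigma)$, scaled so that $F_j\in\Omega[a][t^\Gamma,\sigma]$. Let $\mu$ be a valuation of $E$ extending that of $\Omega$, and extend it to $E(t^\Gamma,\sigma)$ by the Gauss rule. Its extensions to $L(\sigma)$ are the Gauss extensions of the valuations $\nu$ of $L$ that extend $\mu$ and satisfy (G1). Hence the valuations of the roots of $\sum_jF_jY^j$ are the values $\min_{f\in\Phi}\nu(f)$ for these $\nu$. By the Newton polygon, $\mu$ extends to a good valuation if and only if $\mu(F_j)\leq\mu(F_0)$ for some $j\geq1$.

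Equivalently, there is a nonzero coefficient $c\in\Omega[a]$ of some $F_j$ with $j\geq1$ such that
\begin{equation}\label{Eq_Chart}
\mu(b/c)\geq0\ \text{ for all coefficients $b$ of $F_0$},\qquad \mu(s^Ra_i)\geq0\ \text{ for all }i.
\end{equation}
The last inequalities hold for every good valuation, so adding them changes nothing. For fixed $c$, the functions in \eqref{Eq_Chart} generate the coordinate ring of an irreducible affine $\Omega$-variety with function field $E$. In its analytification, \eqref{Eq_Chart} defines a strictly affinoid domain $U_c$, which is empty or of pure dimension $M$.

The Shilov boundary of $U_c$ is finite and consists of the points lying over the generic points of the reduction \cite[Proposition 2.4.4]{Berkovich}. Their residue fields have transcendence degree $M$, so they are valuations of $E$. Let $\nu_1,\dots,\nu_p$ be all these points, for all $c$.

Suppose that a good valuation is negative on $Q\in\Omega[a]$. It satisfies \eqref{Eq_Chart} for some $c$. By the model completeness of algebraically closed valued fields \cite{Robinson}, $Q$ has negative valuation at an $\Omega$-point of $U_c$. By the maximum principle, $\nu_i(Q)<0$ for some $i$. Taking $Q=s^{-1}$ and using Lemma \ref{Lemma_Good}(i), we also get $p\geq1$.
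\end{proof}

The proof of the following lemma counts dimensions by means of a valuation of full rank, as in the theory of Newton--Okounkov bodies \cite{KavehKhovanskii}.

\begin{lemma}\label{Lemma_Volume}
For some $i$, the image of $\cA$ in the residue field of $\nu_i$ has transcendence degree $M$ over $\C$.
\end{lemma}

\begin{proof}
Let $\cA_m$ be the set of polynomials of degree at most $m$ in $\cA$. The function $\min_i\nu_i$ defines a norm on the polynomials of degree at most $m$. This norm has an orthonormal basis, because $\Omega$ is spherically complete with value group $\R$ \cite[Section 2.4.4]{BGR}. Consequently, the image of $\cA_m$ in the product of the $p$ residue fields has dimension $\binom{m+M}{M}$ over $\C$. It is thus enough to fix $i$ and to prove the following claim: if the image of $\cA$ in the residue field $\widetilde E$ of $\nu_i$ has transcendence degree $e$, then the image of $\cA_m$ has dimension $O(m^e)$.

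Choose $b_1,\dots,b_M\in E$ whose residues $\bar b_1,\dots,\bar b_M$ are algebraically independent. Then $\nu_i$ is the Gauss valuation on $\Omega(b)$, and the extensions $E/\Omega(b)$ and $\widetilde E/\C(\bar b)$ are finite. Extend the lexicographic monomial valuation of $\C(\bar b)$ to a valuation $\omega$ of $\widetilde E$. It has residue field $\C$ and takes values in a lattice in $\Q^M$.

Fix a basis of $E$ over $\Omega(b)$ and a common denominator for the matrices of multiplication by $a_1,\dots,a_M$. After clearing denominators, the characteristic polynomial of $Q\in\cA_m$ has coefficients in $\Omega[b]$ of degree $O(m)$. Scaling and reducing it shows that $\res(Q)$ is a root of a nonzero polynomial $\sum_jc_jY^j$ with $c_j\in\C[\bar b]$ of degree $O(m)$. If $\res(Q)\neq0$, then two terms of this equation have the same value under $\omega$. So the vector $\omega(\res(Q))$ has length $O(m)$.

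All these vectors, for all $m$, lie in one sublattice of rank at most $e$, since elements with linearly independent values are algebraically independent. Finally, the dimension of a finite-dimensional subspace of $\widetilde E$ equals the number of values that $\omega$ takes on its nonzero elements. This proves the claim.
\end{proof}

Let $\cD\subseteq L$ be the $O$-algebra generated by the $t^\gamma$ with $\gamma\in\Gamma$ and the $D^if$ with $f\in\Phi$ and $i\geq0$. By Lemma \ref{Lemma_Good}(ii), every good valuation is nonnegative on $\cD$.

\begin{lemma}\label{Lemma_Integral}
Every element of $\cA$ is integral over $\cD$.
\end{lemma}

\begin{proof}
We must show that $\cA$ is contained in every valuation ring $O'$ of $L$ that contains $\cD$. The ring $O'\cap\Omega$ is either $\Omega$ or $O$. In the first case, $O'$ contains $\Omega[a]$, because $s^Ra_j\in\cD$.

In the second case, let $k'$ be the residue field of $O'$, and let $\cD'\subseteq O'$ be the ring generated by $\cD$ and $O'\cap E$. This ring is stable under $D$, so we have the Taylor homomorphism
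\[
\psi\colon\cD'\to k'[[\tau]],\qquad f\mapsto\sum_{i\geq0}\res(D^if)\frac{\tau^i}{i!}.
\]
By Chevalley's extension theorem, there is a valuation $\nu$ of $L$ that is nonnegative on $\cD'$ and has center $\ker\psi$. On $O'\cap E$, the map $\psi$ is the residue map. So the valuation ring of $\nu|_E$ dominates $O'\cap E$, and hence equals it. Moreover, the series $\psi(t^\gamma)=\res(t^\gamma)\exp(\gamma\tau)$ are linearly independent over $k'$. This gives (G1), and (G2) holds since $\Phi\subseteq\cD'$. Therefore $\nu$ is good, and $\cA\subseteq O'\cap E$ by Lemma \ref{Lemma_Shilov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Leading}]
Let $\nu$ be a good extension of the valuation from Lemma \ref{Lemma_Volume}. Denote the residue fields of $E$ and $L$ by $\widetilde E$ and $\widetilde L$. The derivation $D$ descends to $\widetilde L$ and vanishes on $\widetilde E$. By (G1), the residue field of $E(t^\Gamma)$ is the rational function field $\widetilde E(t^\Gamma)$, and $\widetilde L$ is finite over it. In particular, the residues of $\cA$ have transcendence degree $M$ also over $\C(t^\Gamma)$. By Lemma \ref{Lemma_Integral}, the residues of $\cD$ have transcendence degree at least $M$ over $\C(t^\Gamma)$.

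We show that the generators coming from $\cG$ account for at least $r$ of this. The residue of $s^Ra_j$ is $t^{-w_j}\res(s^Rx_j)$, so it adds nothing. Let $e_j=\res(s^{-\rho}\varepsilon_j)$. By \eqref{Eq_Family} we have $Be=0$, and $B$ has rank $r$ because $J\neq0$. So the $e_j$ add at most $M-r$.

The derivatives of the $e_j$ vanish. Indeed, Lemma \ref{Lemma_Good} and (G2) give $\nu(\eta_j-w_j)\geq\rho$ and $\nu(D\eta_j)\geq2\rho$. Hence
\[
De_j=\res\big(s^{-\rho}(\eta_j-w_j)\big),\qquad D^2e_j=0.
\]
If $De_j\neq0$, then $e_j/De_j$ has derivative $1$, and so does its normalized trace to $\widetilde E(t^\Gamma)$. This is impossible: when expanded as a Hahn series in $t$, a derivative has constant term zero.

Let $T_i$ be the transcendence degree over $\C(t^\Gamma)$ of the residues of $D^j(g(x))$ with $g\in\cG$ and $j\leq i$. We have shown that $T_i\geq r$ for large $i$. If $T_{i+1}=T_i$, then the relative algebraic closure in $\widetilde L$ of the field generated at step $i$ is stable under $D$, and the sequence is constant from then on. Thus $T_r\geq r$. Using Lemma \ref{Lemma_Good}(iii), we obtain functions
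\[
g_1,\dots,g_r\in\{\xi^ig\mid g\in\cG,\ 0\leq i\leq r\}
\]
such that $\nu(g_j(x))\geq0$ and the residues of the $g_j(x)$ are algebraically independent over $\C(t^\Gamma)$.

It follows that $K(x)$ is the function field of an irreducible component of $V$, and that $\nu|_{K(x)}$ extends the Gauss valuation of $K(g_1,\dots,g_r)$. The component and the valuation determine $w$, as the only real vector with $\nu(h(x)-w)>0$.

It remains to count. A valuation has at most as many extensions to a finite field extension as the degree of the latter. So, for fixed $g_1,\dots,g_r$, the number of possible pairs of a component and a valuation is at most the number of points in the generic fiber of $(g_1,\dots,g_r)\colon V\to\mathbb{A}^r$. By \eqref{Eq_Degree} and B\'ezout's theorem, this is at most $(5M^2d)^M$. There are at most $((3M+1)(r+1))^r\leq(8M^2)^M$ choices of $g_1,\dots,g_r$. Hence $W$ has at most $(40M^4d)^M$ elements.
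\end{proof}

Before turning to real sets, we record a direct application. By a \emph{circuit} in $x_1,\dots,x_n$ we mean a sequence of nonzero rational functions, called \emph{gates}. Each gate is an affine function with complex coefficients, or a Laurent monomial, in the variables and the earlier gates.

\begin{cor}\label{Cor_Circuit}
If a polynomial $f$ is the last gate of a circuit with $m$ gates, then its Newton polytope has at most $(40(n+m)^4)^{n+m}$ vertices.
\end{cor}

\begin{proof}
Choose $\theta\in\R^n$ such that the numbers $\mu\cdot\theta$ are distinct for the vertices $\mu$. Take one coordinate for each variable and each gate. The affine gates give the polynomials $P_i$, with $d=1$. Each monomial gate gives a row of $B$ with right-hand side $0$. The variable $x_j$ gives a unit row with right-hand side $\theta_j$. Up to the order of its rows, the matrix defining $J$ is triangular, and $J$ has no zero in the torus.

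Given a vertex $\mu$, choose $u\in\R^n$ with $\Q$-linearly independent coordinates such that $\mu$ minimizes the scalar product with $u$. Substitute $x=s^u\ast t^\theta$. The lowest term in $s$ of a nonzero polynomial then comes from a single monomial. So the values of the variables and the gates form a witness, and the last coordinate of its leading exponent is $\mu\cdot\theta$. Apply Theorem \ref{Thm_Leading}.
\end{proof}

\section{Real tropicalization and hyperplane arrangements}\label{Sec_Real}

Let $\cR=\R((s^\R))$, ordered so that $s$ is a positive infinitesimal. Real powers of positive elements are defined by
\begin{equation}\label{Eq_Power}
\big(c\,s^\gamma(1+\varepsilon)\big)^b=c^b\,s^{b\gamma}\exp\big(b\log(1+\varepsilon)\big),\qquad c\in\R_{>0},\quad\val(\varepsilon)>0.
\end{equation}
The real field with all power functions is o-minimal, and $\cR$ is an elementary extension of it \cite{Miller}. We refer to the latter fact as \emph{transfer}. For a definable set $S\subseteq\cR^n_{>0}$, let $\Trop(S)$ be the closure of $-\val(S)$ in $\R^n$. It is a finite union of closed polyhedra \cite{BaldiTelek,vdDries}.

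For a definable set $S\subseteq\R^n_{>0}$, the logarithmic limit set coincides with the tropicalization of the extension $S_\cR$ of $S$ to $\cR$, see \cite{Alessandrini}. Indeed, $u$ lies in the limit set if and only if, for each $\kappa>0$, the set $S$ meets the box $\{\tau^{-u_j+\kappa}<x_j<\tau^{-u_j-\kappa}\}$ for arbitrarily small $\tau>0$. By o-minimality and transfer, this means that $S_\cR$ meets this box for $\tau=s$.

For nonempty $S$, the distance function
\[
\delta_S(u)=\min\{\|u-u'\|_\infty\mid u'\in\Trop(S)\}
\]
is continuous and piecewise affine. A \emph{piece} of $\delta_S$ is an affine function that agrees with it on a nonempty open set. At every point, $\delta_S$ equals one of its finitely many pieces. If $S$ is defined over $\R$, then $\Trop(S)$ is a cone and the pieces are linear.

The \emph{faces} of a finite set $\cH$ of affine functions are the maximal sets on which all functions in $\cH$ have constant sign. They are convex. Adding one function at a time shows that there are at most $(2\,\#\cH+1)^n$ of them.

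\begin{lemma}\label{Lemma_Faces}
If $\cH$ contains all pieces of $\delta_S$, then $\Trop(S)$ is a union of faces of $\cH$.
\end{lemma}

\begin{proof}
Suppose that a face meets both $\Trop(S)$ and its complement. Being connected, it contains points $u_i\notin\Trop(S)$ that converge to a point $u\in\Trop(S)$ of the same face. Along a subsequence, $\delta_S(u_i)=\ell(u_i)$ for one piece $\ell$. Then $\ell(u_i)>0$ and $\ell(u)=0$, a contradiction.
\end{proof}

We state the main theorem for families of projections. Let
\[
f_i=\sum_{\alpha\in A}c_{i\alpha}\,(x,x',c)^\alpha,\qquad i=1,\dots,k,
\]
be signomials in three groups of $n\geq1$, $n'\geq0$ and $n''\geq0$ variables. The coefficients $c_{i\alpha}$ lie in the field $\R\{\!\{s\}\!\}\subseteq\cR$ of real Puiseux series, and may be zero. The \emph{size} of this collection is
\[
N=n+n'+n''+k+\#A.
\]
For a set $Z$ defined in the positive orthant by a Boolean combination of sign conditions on the $f_i$, and for $c\in\R^{n''}_{>0}$, put
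\[
Z_c=\{x\in\cR^n_{>0}\mid(x,x',c)\in Z\text{ for some }x'\in\cR^{n'}_{>0}\}.
\]

\begin{thm}\label{Thm_Main}
For signomials of size $N$, there is a set $\cH$ of at most $(10N)^{8N}$ affine functions on $\R^n$ that contains the pieces of $\delta_{Z_c}$ for all nonempty sets $Z_c$. In particular, every $\Trop(Z_c)$ is a union of faces of $\cH$. If the coefficients are real, then $\cH$ can be chosen to consist of linear functions.
\end{thm}

\begin{proof}
The distance to a finite union is the minimum of the distances, and a piece of such a minimum is a piece of one of the functions involved. At the cost of a factor $3^k$, we may thus fix signs $\sigma_i\in\{0,\pm1\}$ and assume that $Z=\{\sign f_i=\sigma_i\text{ for all }i\}$. We will realize each piece by a nondegenerate critical point of one fixed function, and then apply Theorem \ref{Thm_Leading}.

Introduce positive variables $z_1,\dots,z_k$, and write $\zeta=(x',z)$ and $\chi=(x,\zeta)$. For $y$ in the positive orthant, $\lambda,\mu>0$, and a vector $b=((b_j),(b'_l))$ with entries in $[1,2]$, define
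\begin{align*}
\Delta(x,y)&=\sum_{j=1}^n\Big(\frac{x_j}{y_j}+\frac{y_j}{x_j}\Big),\qquad m(y,c)=\inf_{x\in Z_c}\Delta(x,y),\\
\Psi(\chi)&=\sum_{j=1}^n\Big(b_j\frac{x_j}{y_j}+\frac{y_j}{x_j}\Big)+\lambda\sum_l\Big(b'_l\zeta_l+\frac1{\zeta_l}\Big)+\mu\sum_{i=1}^k\big(f_i(x,x',c)-\sigma_iz_i\big)^2.
\end{align*}
Fix $y$ and $c$ with $Z_c\neq\emptyset$, and write $m=m(y,c)$. We claim that if $\lambda$ is small enough, and $\mu$ is large enough in terms of $\lambda$, then for every $b$ the function $\Psi$ attains its minimum and every minimizer satisfies
\begin{equation}\label{Eq_Minimizer}
m/2\leq\Delta(x,y)\leq5m.
\end{equation}
By transfer, it suffices to prove this over $\R$, for arbitrary real coefficients. Choose a point $\chi$ at which the last sum vanishes and $\Delta\leq2m$. For small $\lambda$, it gives $\Psi(\chi)\leq5m$. The set $\{\Psi\leq5m\}$ lies in a compact subset of the orthant that does not depend on $\mu$ and $b$, so the minimum is attained. At a minimizer, $\Delta\leq5m$ and the last sum is at most $5m/\mu$. Wherever the last sum vanishes, we have $\Delta\geq m$. By compactness, the lower bound in \eqref{Eq_Minimizer} holds for large $\mu$.

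Now let $y=s^{-u}$ with $u\in\R^n$. Then $-\val\Delta(x,y)=\|\val(x)+u\|_\infty$. The infimum $m$ is attained up to a factor $2$, so $-\val(m)=\delta_{Z_c}(u)$. Hence \eqref{Eq_Minimizer} implies
\begin{equation}\label{Eq_Distance}
\|\val(x)+u\|_\infty=\delta_{Z_c}(u).
\end{equation}

\medskip

Let $\mathcal{L}$ be any finite set of pieces, where $\ell\in\mathcal{L}$ belongs to the parameter $c_\ell$. Let $F\subseteq\R$ be the countable field generated by the coordinates of the vectors in $A$ and the coefficients of the functions in $\mathcal{L}$. Choose $\theta\in\R^n$ such that the values $\ell(\theta)$ are distinct. For each $\ell$, choose $u_\ell\in\R^n$ with $\delta_{Z_{c_\ell}}(u_\ell)=\ell(u_\ell)$, such that $1$ and the coordinates of $u_\ell$ are linearly independent over $F$. Next, take $\lambda=s^Q$ and $\mu=s^{-Q'}$, where $Q$ and then $Q'$ are so large that the claim applies to all pairs $(s^{-u_\ell},c_\ell)$. We may assume that $1,Q,Q'$ and the coordinates of $u_\ell$ are linearly independent over $F$, for each $\ell$.

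For each $\ell$, the critical equations of $\Psi$ can be written as $b=G_\ell(\chi)$. A critical point is nondegenerate exactly when it is a regular point of $G_\ell$. By Sard's theorem and transfer, the critical values of $G_\ell$ form a definable set with empty interior. By o-minimality, the union of these sets has empty interior too, and so it contains no product of infinite sets. We can thus choose $b$ with \emph{real} entries such that all critical points are nondegenerate, for all $\ell$.

In this way, we get a nondegenerate critical point $\chi_\ell$ satisfying \eqref{Eq_Distance} for every $\ell$. Replace the Puiseux series $c_{i\alpha}$ by long finite truncations. By the implicit function theorem and transfer, the points $\chi_\ell$ move to nondegenerate critical points with the same valuations. We keep the notation $\chi_\ell$ for these.

\medskip

Take as coordinates $X=(\chi,y,c,(X_\alpha)_{\alpha\in A})$. Their number is $M\leq2N$. In the equations $\chi_l\,\partial\Psi/\partial\chi_l=0$, replace the monomials $(x,x',c)^\alpha$ of the $f_i$ by $X_\alpha$, and clear the denominators $x_jy_j$ or $\zeta_l$. This gives $n+n'+k$ polynomials $P_l$ of degree at most $4$. Their coefficients are finite real combinations of the elements $s^\gamma$, $\lambda s^\gamma$, $\mu s^\gamma$ with $\gamma\in\Q$. In these elements we replace the factor $s^\gamma$ by $s^\gamma t^\gamma$. Let $Bw=\beta$ be the linear system
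\[
w_{X_\alpha}=\alpha\cdot(w_x,w_{x'},w_c)\quad(\alpha\in A),\qquad w_y=-\theta,\qquad w_c=0.
\]
The data $(P,B,\beta)$ are as in Section \ref{Sec_Leading}, and they do not depend on $\ell$.

Fix $\ell$, and choose an $F$-linear map $\varphi\colon\R\to\R$ with
\[
\varphi(1)=1,\qquad\varphi(Q)=\varphi(Q')=0,\qquad\varphi(u_{\ell,j})=\theta_j\quad(1\leq j\leq n).
\]
The substitution $s^\gamma\mapsto s^\gamma t^{\varphi(\gamma)}$ is an embedding of valued fields $\cR\to\mathbb{K}$, and it commutes with the logarithm of series with leading term $1$. Let $X_\ell\in\cR^M_{>0}$ be the point formed by $\chi_\ell$, $s^{-u_\ell}$, $c_\ell$ and the values of the monomials. Its image in $\mathbb{K}^M$ is a witness for $w=\varphi(\val(X_\ell))$. Indeed, it is a zero of $P$, and the two conditions on $B$ in \eqref{Eq_Witness} follow from \eqref{Eq_Power} and the $F$-linearity of $\varphi$. Eliminating the columns of $y$, $c$ and the $X_\alpha$ by means of the rows of $B$ shows that, up to a nonzero factor, $J$ is the image of the Hessian determinant of $\Psi$ at $\chi_\ell$. So $J$ does not vanish.

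By \eqref{Eq_Distance}, we have $\ell(u_\ell)=\pm(\val(x_j)+u_{\ell,j})$ for some $j\leq n$, where $x$ is the first block of $\chi_\ell$. Applying $\varphi$ gives
\[
\ell(\theta)=\pm(w_{x_j}+\theta_j).
\]
Thus $w$, the index $j$ and the sign determine $\ell$. By Theorem \ref{Thm_Leading}, $\#\mathcal{L}\leq2n\,(2560N^4)^{2N}$. Taking all signs $\sigma_i$ into account, the total number of pieces is at most
\[
3^N\cdot2N\cdot(2560N^4)^{2N}\leq(10N)^{8N}.
\]
Let $\cH$ be the set of all these pieces, and apply Lemma \ref{Lemma_Faces}.
\end{proof}

\begin{cor}\label{Cor_Universal}
Let $A_1,\dots,A_k\subseteq\R^n$ be nonempty finite sets, and let $T=\sum_i\#A_i$. There is a set $\cH$ of $(n+T)^{O(n+T)}$ linear functions with the following property. If $f_i$ is any real signomial with support in $A_i$, and $S\subseteq\R^n_{>0}$ is defined by sign conditions on $f_1,\dots,f_k$, then $\Trop(S)$ is a union of faces of $\cH$.
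\end{cor}

\begin{proof}
For each of the $3^T$ choices of signs of the coefficients, regard their absolute values as parameters $c$. This gives a family of size at most $n+3T$. Take the union of the sets provided by Theorem \ref{Thm_Main}.
\end{proof}

\begin{cor}\label{Cor_Basis}
Let $S\subseteq\R^n_{>0}$ be a nonempty set defined by sign conditions on real signomials of size $N$, or a coordinate projection of such a set. Put $H=(10N)^{8N}$. Then $\Trop(S)$ is the support of a fan with at most $(2H+1)^n$ cones. Moreover, $S$ has a real tropical basis consisting of at most $(2H+1)^n$ signomials, each with at most $H+1$ terms.
\end{cor}

\begin{proof}
Let $\cH$ be as in Theorem \ref{Thm_Main}. The closures of the faces contained in $\Trop(S)$ form the required fan.

Let $G$ be a face that is disjoint from $\Trop(S)$, and let $\mu_1,\dots,\mu_p$ be the coefficient vectors of the functions in $\pm\cH$ that are positive on $G$. We have $1\leq p\leq H$, where $p\geq1$ holds because $0\in\Trop(S)$. Put
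\[
U=\{u\in\R^n\mid\mu_i\cdot u>0\text{ for }i=1,\dots,p\}.
\]
Every face that meets $U$ has $G$ in its closure. Since $\Trop(S)$ is a closed union of faces, it is disjoint from $U$.

The function $\sum_ix^{-\mu_i}$ has a positive infimum $\kappa$ on $S$. Otherwise, by transfer, it would be smaller than $s$ at some $x\in S_\cR$, and then $-\val(x)\in U$. Thus $f_G=\kappa-\sum_ix^{-\mu_i}$ is nonpositive on $S$, and $\mathcal{N}^-_{f_G}=\R^n\setminus U$. As $G\subseteq U$, the signomials $f_G$ satisfy \eqref{Eq_Basis}.
\end{proof}

\medskip

We finish by showing that the exponents $N\log N$ and $N^2\log N$ cannot be lowered by more than the logarithmic factor. The construction stores auxiliary quantities in the lower-order terms of coordinates whose valuation is zero. It realizes the arrangement that governs threshold functions, and the count of its chambers below is classical, see \cite{Muroga}.

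For $m\geq1$, take variables $x_0,\dots,x_m,y,z_0,\dots,z_m$, write $\pi_i=z_i-1$, and define
\[
f=(\pi_0-x_0y)^2+\sum_{i=1}^m(\pi_i-\pi_{i-1})^2(\pi_i-x_i\pi_{i-1})^2+(\pi_m-y)^2-y^8.
\]
This polynomial has degree $8$, and it has at most $36m+13$ terms.

\begin{thm}\label{Thm_Lower}
Let $S=\{f<0\}\subseteq\R^{2m+3}_{>0}$.
\begin{itemize}
\item[(i)] If $\Trop(S)$ is a union of faces of $\cH$, then $\#\cH\geq2^m$.
\item[(ii)] Every fan with support $\Trop(S)$ has at least $2^{m(m-1)/2}$ cones.
\item[(iii)] Every real tropical basis of $S$ has at least $2^{m(m-1)/2}$ positive terms in total.
\end{itemize}
\end{thm}

\begin{proof}
Denote the tropical coordinates corresponding to $(x,y,z)$ by $(u,-e,v)$. Let $U$ be the open convex cone $\{e>2\|u\|_1\}$, let $U_0=U\cap\{v=0\}$, and put
\[
H_I=\Big\{(u,-e,0)\in U_0\ \Big|\ u_0+\sum_{i\in I}u_i=0\Big\},\qquad I\subseteq\{1,\dots,m\}.
\]
We claim that
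\begin{equation}\label{Eq_Threshold}
\Trop(S)\cap U=\bigcup_IH_I.
\end{equation}
Consider a point of $S_\cR$ whose tropical coordinates lie in $U$. Each square in $f$ is smaller than $y^8$. Hence $\pi_0-x_0y$ and $\pi_m-y$ have valuation at least $2e$, and for each $i$ so does $\pi_i-\pi_{i-1}$ or $\pi_i-x_i\pi_{i-1}$. Let $I$ be the set of indices for which the second alternative holds. By induction on $i$,
\[
\val(\pi_i)=e-u_0-\sum_{j\in I,\ j\leq i}u_j\ \in\ (e/2,\,3e/2).
\]
So $v=0$, and $\val(\pi_m)=e$ shows that the point tropicalizes into $H_I$. Conversely, given a point of $H_I$, put $x=s^{-u}$, $y=s^e$ and $\pi_i=x_0y\prod_{j\in I,\,j\leq i}x_j$. Then $f=-y^8<0$ and $\val(z)=0$. This proves \eqref{Eq_Threshold}.

Let $r_m$ be the number of chambers into which the sets $H_I$ divide $U_0$. It equals the number of chambers of the corresponding arrangement in the $u$-space. Above a generic point $(u_0,\dots,u_{m-1})$ of a chamber for $m-1$, the line in the direction of $u_m$ crosses the $2^{m-1}$ hyperplanes with $m\in I$ at distinct points. Thus $r_m>2^{m-1}r_{m-1}$, and $r_m>2^{m(m-1)/2}$.

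(i) A generic point of $H_I$ is a limit of points of $U_0\setminus\Trop(S)$. So some function in $\cH$ vanishes on $H_I$ but not on all of $U_0$. Distinct sets $I$ require distinct functions.

(ii) Call a connected component of the set of points lying on exactly one $H_I$ a \emph{wall}. The chambers are connected through walls, so there are at least $r_m-1$ walls. Near a relative interior point of a maximal cone of a fan, the support coincides with that cone. Hence the relative interior of a maximal cone meets $U$ in a convex set that lies in at most one wall. These relative interiors are dense in the support, so every wall meets one of them.

(iii) For a nonzero signomial $g$, the complement of $\mathcal{N}_g^-$ is the union, over the exponent vectors $\mu$ with positive coefficient, of the convex sets
\[
\{w\mid w\cdot\mu>w\cdot\mu'\text{ for all exponent vectors $\mu'$ with negative coefficient}\}.
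\]
A basis with $p$ positive terms therefore writes $U_0\setminus\Trop(S)$ as a union of $p$ convex sets. By \eqref{Eq_Threshold}, this set has $r_m$ connected components, so $p\geq r_m$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Alessandrini}
D.~Alessandrini. Logarithmic limit sets of real semi-algebraic sets. {\em Adv. Geom.}, 13(1):155--190, 2013.

\bibitem{ADH}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven. {\em Asymptotic Differential Algebra and Model Theory of Transseries}. Princeton University Press, 2017.

\bibitem{BaldiTelek}
L.~Baldi and M.~L. Telek. A note on o-minimal tropicalizations. arXiv:2606.14523, 2026.

\bibitem{Berkovich}
V.~G. Berkovich. {\em Spectral Theory and Analytic Geometry over Non-Archimedean Fields}. American Mathematical Society, 1990.

\bibitem{BihanSottile}
F.~Bihan and F.~Sottile. New fewnomial upper bounds from Gale dual polynomial systems. {\em Mosc. Math. J.}, 7(3):387--407, 2007.

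\bibitem{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert. {\em Non-Archimedean Analysis}. Springer, 1984.

\bibitem{vdDries}
L.~van den Dries. $T$-convexity and tame extensions II. {\em J. Symbolic Logic}, 62(1):14--34, 1997.

\bibitem{Frijio}
D.~Frijio. A disproof of the $\tau$-conjecture for Newton polygons. arXiv:2612.49731, 2026.

\bibitem{Gabrielov}
A.~Gabrielov. Multiplicity of a zero of an analytic function on a trajectory of a vector field. In {\em The Arnoldfest}, Fields Inst. Commun. 24, pages 191--200. American Mathematical Society, 1999.

\bibitem{GrigorievVorobjov}
D.~Grigoriev and N.~Vorobjov. Upper bounds on Betti numbers of tropical prevarieties. {\em Arnold Math. J.}, 4:127--136, 2018.

\bibitem{JSY}
P.~Jell, C.~Scheiderer, and J.~Yu. Real tropicalization and analytification of semialgebraic sets. {\em Int. Math. Res. Not.}, 2022(2):928--958, 2022.

\bibitem{JoswigSchroeter}
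M.~Joswig and B.~Schr\"oter. The degree of a tropical basis. {\em Proc. Amer. Math. Soc.}, 146(3):961--970, 2018.

\bibitem{KavehKhovanskii}
K.~Kaveh and A.~G. Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. {\em Ann. of Math.}, 176(2):925--978, 2012.

\bibitem{Khovanskii}
A.~G. Khovanskii. {\em Fewnomials}. American Mathematical Society, 1991.

\bibitem{Miller}
C.~Miller. Expansions of the real field with power functions. {\em Ann. Pure Appl. Logic}, 68(1):79--94, 1994.

\bibitem{Muroga}
S.~Muroga. {\em Threshold Logic and Its Applications}. Wiley, 1971.

\bibitem{Nesterenko}
Yu.~V. Nesterenko. Estimates for the number of zeros of certain functions. In {\em New Advances in Transcendence Theory}, pages 263--269. Cambridge University Press, 1988.

\bibitem{Robinson}
A.~Robinson. {\em Complete Theories}. North-Holland, 1956.

\bibitem{Rojas}
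J.~M. Rojas. Arithmetic multivariate Descartes' rule. {\em Amer. J. Math.}, 126(1):1--30, 2004.

\bibitem{Telek}
M.~L. Telek. Real tropicalization and negative faces of the Newton polytope. arXiv:2306.05154, 2023.

\bibitem{WangWang}
M.~Wang and J.~Wang. Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound. arXiv:2612.11382, 2026.

\end{thebibliography}
}

\end{document}
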